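\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf Exact Variation and Moduli of Continuity\\ of the Fractional Wiener--Weierstrass Bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional Wiener--Weierstrass bridge is the Weierstrass series generated by a fractional Brownian bridge. We compute its limiting Wiener--Young variation for every gauge function and all parameter values, and we characterize the gauges for which the variation is finite. We also identify the constants in the uniform modulus of continuity and in the local modulus at every point. In the critical regime, the order of the local modulus depends on whether the point is rational. In the regime dominated by the Weierstrass construction, we prove a conjecture of Schied and Zhang on the local H\"older constants.
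\end{abstract}

\section{Introduction}

The roughness of a path can be measured by summing a gauge function of its increments over a partition and maximizing over partitions. For Brownian motion and the gauge $x^2/(2\log\log(1/x))$, Taylor \cite{Taylor} proved that the supremum over partitions of $[0,t]$ with small mesh converges almost surely to $t$. His theorem has been extended to fractional Brownian motion and other Gaussian processes with stationary increments \cite{KK,MR,DN}.

Schied and Zhang \cite{SZ1} introduced a Gaussian process whose increments are far from stationary. Given a fractional Brownian bridge $B$ with Hurst parameter $H$, extended with period one, they consider the \emph{fractional Wiener--Weierstrass bridge}
\[
Y(t)=\sum_{n=0}^\infty\alpha^nB(b^nt),\qquad \alpha\in(0,1),\quad b\in\{2,3,\dots\}.
\]
Its behavior depends on how $H$ compares with $K=1\wedge(-\log_b\alpha)$. The variation of $Y$ along the $b$-adic partitions is computed in \cite{SZ1,SZ3}, and the dimension of its graph in \cite{SZ2,SZ3}. The variation over \emph{all} partitions is studied in \cite{SZ2}. In each of the regimes $H<K$, $H=K$ and $H>K$, Theorem 2.2 of that paper gives a gauge $\Phi$ for which the variation is positive and finite. Its Theorems 2.3 and 2.4 concern the orders of the local and uniform moduli of continuity. The constants in these results are not identified, and gauges that are not comparable with $\Phi$ are not covered.

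In this paper, we compute the limiting variation of $Y$ for an arbitrary gauge, with no assumption of convexity, doubling or regular variation. For $H\le K$ it is given by an integral test. For $H>K$ it is a functional of a two-sided Weierstrass series. We also obtain the constants in all the moduli of continuity. The critical case $H=K$ shows an arithmetic dichotomy: the local modulus contains a double logarithm at every irrational point and a triple logarithm at every rational point.

For $H\le K$, an increment of $Y$ over an interval $I$ is essentially a weighted sum of increments of fractional Brownian motion over the intervals $b^nI$ modulo one. These are almost uncorrelated unless $b^nI$ lies near a periodic point of $x\mapsto bx$ with small period. We show that the corresponding part of the sum is uniformly of lower order. In the critical case, the matching lower bounds come from a separation property of irrational orbits and from a branching random walk. To pass from pointwise results to the variation, we use Taylor's Vitali covering argument for the lower bound. For the upper bound, we replace the usual counting of bad intervals by dominated convergence, which needs no regularity of the gauge.

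Section \ref{s:main} states the results, Section \ref{s:prelim} collects the estimates, and Section \ref{s:proofs} contains the proofs of the main theorems.

\section{Main results}\label{s:main}

We work in the setting of \cite{SZ2}. Let $W$ be a fractional Brownian motion with $\E[W(t)^2]=t^{2H}$, where $H\in(0,1)$. Let $\kappa:[0,1]\to[0,1]$ be H\"older continuous with exponent $\tau\in(H,1]$, with $\kappa(0)=0$ and $\kappa(1)=1$. Put $B(t)=W(t)-\kappa(t)W(1)$ on $[0,1]$ and extend $B$ to $\R$ with period one.

\begin{definition}[\cite{SZ1}]
For $\alpha\in(0,1)$ and $b\in\{2,3,\dots\}$, the \emph{fractional Wiener--Weierstrass bridge} is $Y(t)=\sum_{n\ge0}\alpha^nB(b^nt)$. We write $K=1\wedge(-\log_b\alpha)$ and $\theta=\alpha b^H$.
\end{definition}

The cases $H<K$, $H=K$ and $H>K$ correspond to $\theta<1$, $\theta=1$ and $\theta>1$. Intervals are compact and nondegenerate, and $f(I)=f(t)-f(s)$ for $I=[s,t]$. A \emph{gauge} is an increasing homeomorphism $\Theta$ of $[0,\infty)$. The \emph{$\Theta$-variation} of $f$ and its \emph{limiting $\Theta$-variation} on an interval $J$ are
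\[
v_\Theta(f)=\sup_{\pi}\sum_{I\in\pi}\Theta(|f(I)|),\qquad
\bar v_\Theta(f;J)=\lim_{\delta\downarrow0}\sup_{|\pi|<\delta}\sum_{I\in\pi}\Theta(|f(I)|).
\]
Here $\pi$ runs over the finite partitions into intervals of $[0,1]$ and of $J$, respectively, and $|\pi|$ is the mesh.

For $H\le K$ and $0<h<1$, let
\[
\sigma(h)=\begin{cases}h^H/\sqrt{1-\theta^2}&\text{if }H<K,\\ h^H\sqrt{\log_b(1/h)}&\text{if }H=K.\end{cases}
\]
For a positive nondecreasing function $\psi$, define, with $\inf\emptyset=\infty$,
\[
\Gamma(\psi)=\inf\bigg\{\gamma>0:\ \int_0^{1/b}\exp\Big(-\frac{\gamma^2\psi(h)^2}{2\sigma(h)^2}\Big)\frac{dh}h<\infty\bigg\}.
\]
For $H>K$, we use a two-sided series of Weierstrass--Mandelbrot type \cite{BL} and its H\"older constant:
\[
X(t)=\sum_{n\in\Z}\alpha^nB(b^nt),\qquad Z=\sup_{I\subset\R}\frac{|X(I)|}{|I|^K}.
\]
We will see that the series converges and that $0<Z<\infty$ almost surely.

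\begin{theorem}\label{t:var}
Let $\Theta$ be any gauge. Then, almost surely,
\[
\bar v_\Theta(Y;J)=c_\Theta|J|\qquad\text{for all intervals }J\subset[0,1],
\]
where $c_\Theta\in[0,\infty]$ is as follows.
\begin{enumerate}[(i)]
\item If $H\le K$, then $c_\Theta=\Gamma(\Theta^{-1})^{1/H}$. Almost surely, $v_\Theta(Y)$ is finite if and only if $c_\Theta$ is finite. The essential infimum of $v_\Theta(Y)$ equals $c_\Theta$.
\item If $H>K$, then
\[
c_\Theta=\sup_{I\subset\R}\frac{\Theta^*(|X(I)|)}{|I|},\qquad\text{where }\ \Theta^*(x)=\limsup_{n\to\infty}b^n\Theta(\alpha^nx).
\]
Almost surely, $v_\Theta(Y)$ is finite if and only if $\Theta(x)=O(x^{1/K})$ as $x\downarrow0$.
\end{enumerate}
\end{theorem}

For the three gauges in \cite[Theorem 2.2]{SZ2}, this gives the following values.

\begin{corollary}\label{c:phi}
Let $\Phi$ be a gauge that is given near $0$ by the formula below.
\begin{enumerate}[(i)]
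\item If $H<K$ and $\Phi(x)=\big(x/\sqrt{2\log\log(1/x)}\big)^{1/H}$, then $c_\Phi=(1-\alpha^2b^{2H})^{-1/(2H)}$.
\item If $H=K$ and $\Phi(x)=\big(x/\sqrt{2\log(1/x)\log\log(1/x)/H}\big)^{1/H}$, then $c_\Phi=(\log b)^{-1/(2H)}$.
\item If $H>K$ and $\Phi(x)=x^{1/K}$, then $c_\Phi=Z^{1/K}$.
\end{enumerate}
In (i) and (ii), $\bP(c_\Phi<v_\Phi(Y)<\infty)=1$, and $c_\Phi$ is the largest constant with this property.
\end{corollary}

We turn to the moduli of continuity. Let $H\le K$. For rational $s$, let $m_0\ge0$ and $p\ge1$ be the minimal preperiod and period of the sequence $(b^ns\bmod1)_{n\ge0}$, and put
\[
\Lambda(s)=1+2\theta^{2m_0}\sum_{i=1}^\infty\theta^{ip}r(ip),\qquad r(k)=\frac{1+b^{2kH}-(b^k-1)^{2H}}{2b^{kH}}>0.
\]
For irrational $s$, put $\Lambda(s)=1$. In the next theorem, $t\to s$ within $[0,1]$.

\begin{theorem}\label{t:local}
\begin{enumerate}[(i)]
\item Let $s\in[0,1]$. If $H<K$, or if $H=K$ and $s$ is irrational, then
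\[
\limsup_{t\to s}\frac{|Y(t)-Y(s)|}{\sigma(|t-s|)\sqrt{2\log\log(1/|t-s|)}}=\sqrt{\Lambda(s)}\quad\text{a.s.}
\]
\item If $H=K$ and $s\in[0,1]$ is rational, then
\[
\limsup_{t\to s}\frac{|Y(t)-Y(s)|}{\sigma(|t-s|)\sqrt{2\log\log\log(1/|t-s|)}}=\sqrt{\Lambda(s)}\quad\text{a.s.}
\]
\item Let $H>K$ and $Z_s=\limsup_{t\to s}|Y(t)-Y(s)|/|t-s|^K$. Almost surely,
\[
0<\inf_{s\in[0,1]}Z_s\le\sup_{s\in[0,1]}Z_s=Z,
\]
and $Z_s=Z$ for all $s$ such that $(b^ns)_{n\ge0}$ is dense modulo one. The laws of $Z$ and of each $Z_s$ are absolutely continuous with support $[0,\infty)$.
\end{enumerate}
\end{theorem}

Part (iii) proves the conjecture in \cite[Section 2]{SZ2} that $Z_s$ is positive and non-constant for every $s$. Theorem 2.3(iii) of \cite{SZ2} asserts this for almost every $s$ when $\kappa$ is strictly increasing.

\begin{theorem}\label{t:unif}
Almost surely, with suprema over intervals $I\subset[0,1]$,
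\[
\lim_{\delta\downarrow0}\sup_{|I|<\delta}\frac{|Y(I)|}{\sigma(|I|)\sqrt{2\log(1/|I|)}}=1\quad\text{if }H\le K,\qquad
\lim_{\delta\downarrow0}\sup_{|I|<\delta}\frac{|Y(I)|}{|I|^K}=Z\quad\text{if }H>K.
\]
\end{theorem}

Thus, for $H>K$, one random variable determines the limiting $(1/K)$-variation, the uniform modulus, and the local modulus at almost every point.

\begin{remark}
Theorem \ref{t:local}(ii) shows that \cite[Theorem 2.3(ii)]{SZ2}, which is stated for all $s$, must be restricted to irrational $s$. The reason is visible at $s=0$: up to a bounded error, $b^{MH}Y(b^{-M})=\sum_{k=1}^Mb^{kH}B(b^{-k})$ is a partial sum of a stationary Gaussian sequence.

More generally, two-sided bounds on $\|Y(I)\|_2$ cannot by themselves give lower bounds on the local modulus or the variation. For example, project the naturally parametrized von Koch curve onto a standard Gaussian vector. The increments have $L^2$-norm of order $|I|^H$ with $H=\log3/\log4$, but the paths are $H$-H\"older. For this reason we do not use the general criterion in \cite[Section 4.1]{SZ2}. Our proofs are independent of the results of \cite{SZ1,SZ2,SZ3}.
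\end{remark}

\paragraph{Notations.} The constant $L$ depends only on $\alpha,b,H,\kappa$, while $C$ may also depend on other parameters that have been fixed. Both may change from line to line. We write $\tn x$ for the distance from $x$ to $\Z$, and $d(I,J)=\min\{\tn{x-y}:x\in I,\,y\in J\}$. An interval has \emph{level} $M\in\N_0$ if $b^{-M-1}<|I|\le b^{-M}$. The set of intervals of level $M$ that contain $s$ is $\cI_M(s)$. Finally, $\mu=H\wedge(1-H)$ and $W^*=\max_{[0,1]}|W|$.

\paragraph{Outlook and some open questions.} For $H=K$, the comparison with a branching random walk suggests a second-order term in Theorem \ref{t:unif}, which we have not determined. For $H>K$, we do not know the distribution of $\inf_sZ_s$, or a closed form for that of $Z$.

\section{Some preliminary estimates}\label{s:prelim}

\subsection{Background on Gaussian suprema}

We use the following facts about separable centered Gaussian families.
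\begin{enumerate}[(G1)]
\item \emph{Concentration} \cite[Theorem 7.1]{Ledoux}. If $F=\sup_zG_z$ or $F=\sup_z|G_z|$ is finite and $\E[G_z^2]\le v$ for all $z$, then $\bP(F-\E F>x)$ and $\bP(F-\E F<-x)$ are at most $e^{-x^2/(2v)}$ for $x>0$.
\item \emph{Dudley's bound} \cite[Theorem 1.3.3]{AT}. If $z$ ranges over a subset of $[-A,A]^4$, $\|G_z\|_2\le a$ and $\|G_z-G_{z'}\|_2\le a|z-z'|^\mu$, then $\E\sup_z|G_z|\le C(A,\mu)a$.
\item \emph{The Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{AT}. If $\|G_i-G_j\|_2\ge\|G'_i-G'_j\|_2$ for all $i,j\le n$, then $\E\max_iG_i\ge\E\max_iG'_i$.
\item \emph{The Gaussian correlation inequality} \cite{Royen}. Any two events of the form $\{|G_z|\le a_z\text{ for all }z\in T\}$, with $T$ countable, are nonnegatively correlated.
\end{enumerate}

\begin{lemma}\label{l:max}
Let $\eta\in(0,1/4)$ and $\Lambda\ge1$. Let $G_1,\dots,G_n$ be centered and jointly Gaussian with $|\E[G_iG_j]-\Lambda\one_{\{i=j\}}|\le\eta$. Then $\max_iG_i\ge(1-3\eta)\sqrt{2\Lambda\log n}$ with probability $1-o(1)$ as $n\to\infty$, where $o(1)$ depends only on $\eta$ and $n$.
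\end{lemma}

\begin{proof}
For $i\ne j$, we have $\E[(G_i-G_j)^2]\ge2(1-2\eta)\Lambda$. Comparison with independent variables in (G3) gives $\E\max_iG_i\ge(1-2\eta-o(1))\sqrt{2\Lambda\log n}$. Now apply (G1).
\end{proof}

\subsection{Covariance estimates}\label{s:cov}

In Sections \ref{s:cov}--\ref{s:test}, we assume $H\le K$. Extend $W|_{[0,1]}$ and $\kappa$ to continuous functions on $\R$ by the rules $\widehat W(t+1)=\widehat W(t)+W(1)$ and $\widehat\kappa(t+1)=\widehat\kappa(t)+1$. Then $B=\widehat W-\widehat\kappa\,W(1)$. For $I$ of level $M$, set
\[
\zeta(I)=\frac{\widehat W(I)}{|I|^H},\qquad S(I)=\sum_{n=0}^M\theta^n\zeta(b^nI),\qquad V_M=\sum_{n=0}^M\theta^{2n},\qquad G(I)=\frac{S(I)}{\sqrt{V_M}}.
\]
These variables are unchanged when $I$ is translated by an integer. If the interior of $I$ contains no integer, then $\E[\zeta(I)^2]=1$. As for the $b$-adic increments in \cite{SZ1,SZ3}, it is often convenient to index the sum by the level $k=M-n$ of $b^nI$.

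\begin{lemma}\label{l:approx}
There are constants $\eps_M\to0$ such that, for all $I$ of level $M$,
\[
\big|Y(I)-|I|^HS(I)\big|\le\eps_M|I|^H\sqrt{V_M}\,W^*.
\]
Consequently, $Y(I)/\sigma(|I|)=(1+o(1))G(I)+o(1)$ almost surely and uniformly as $|I|\to0$.
\end{lemma}

\begin{proof}
The difference equals $-W(1)\sum_{n\le M}\alpha^n\widehat\kappa(b^nI)+\sum_{n>M}\alpha^nB(b^nI)$. Its absolute value is at most
\[
LW^*|I|^H\Big(\sum_{n\le M}\theta^nb^{-(M-n)(\tau-H)}+\theta^M\Big).
\]
The bracket tends to zero if $\theta<1$. If $\theta=1$, it is bounded and $V_M=M+1$. In both cases $\sigma(|I|)\sim|I|^H\sqrt{V_M}$.
\end{proof}

\begin{lemma}\label{l:cov}
If $I$ and $J$ have levels $k$ and $k'$, then
\[
|\E[\zeta(I)\zeta(J)]|\le Lb^{-\mu|k-k'|}\Big(1+\frac{d(I,J)}{|I|\vee|J|}\Big)^{-\mu}.
\]
\end{lemma}

\begin{proof}
Let $|I|\le|J|$ and $d=d(I,J)$. Modulo one, each of $I$ and $J$ consists of at most two subintervals of $[0,1]$. Let $I'$ and $J'$ be such pieces. The covariance formula for $W$ bounds $|\E[W(I')W(J')]|$ by $|I|^{2H}$ if $H\le1/2$, and by $L|I||J|^{2H-1}$ if $H>1/2$. If $d\ge|J|$, we also have
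\[
|\E[W(I')W(J')]|=|H(2H-1)|\int_{I'}\int_{J'}|x-y|^{2H-2}\,dy\,dx\le|I||J|d^{2H-2}.
\]
Divide by $|I|^H|J|^H$.
\end{proof}

In particular, if the intervals $J_k$ have distinct levels, then
\begin{equation}\label{e:schur}
\Big\|\sum_kc_k\zeta(J_k)\Big\|_2^2\le L\sum_kc_k^2.
\end{equation}
Also, if $I$ and $I'$ have levels $M\le M'$, then summing Lemma \ref{l:cov} gives
\begin{equation}\label{e:far}
|\E[G(I)G(I')]|\le\begin{cases}L\sum_{n,n'\ge0}\theta^{n+n'}b^{-\mu|M'-M+n-n'|}&\text{if }H<K,\\[2pt] L\sqrt{(M+1)/(M'+1)}&\text{if }H=K.\end{cases}
\end{equation}
The first bound tends to zero as $M'-M\to\infty$, by dominated convergence.

\begin{lemma}\label{l:sup}
Let $A\ge1$, and let $x_0,\dots,x_N$ and $c_0,\dots,c_N$ be real numbers. For $0\le l\le m\le N$, $|a|\le A$ and $1/b\le u\le1$, put
\[
U(l,m,a,u)=\sum_{k=l}^mc_k\,\zeta\big(x_k+b^{-k}[a,a+u]\big).
\]
Then $\E[U^2]\le L\sum_kc_k^2$ and $\E\sup|U|\le C(\sum_kc_k^2)^{1/2}$, where $C$ depends only on $A,b,H$.
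\end{lemma}

\begin{proof}
The first claim is \eqref{e:schur}. For the second, assume $\sum_kc_k^2=1$ and index $U$ by
\[
z=\Big(\sum_{k<l}c_k^2,\ \sum_{k\le m}c_k^2,\ a,\ u\Big)\in[-A,A]^4.
\]
By \eqref{e:schur}, changing one of the first two coordinates by $w$ changes $U$ by at most $Lw^{1/2}$ in $L^2$. Moving an endpoint of $[a,a+u]$ by $w\le1$ changes $u^HU$ by $w^H$ times a sum to which \eqref{e:schur} applies. Since $\mu\le H\wedge\frac12$, the claim follows from (G2).
\end{proof}

Every $I\in\cI_M(s)$ has the form $s+b^{-M}[a,a+u]$ with $|a|\le1$. Taking $x_k=b^{M-k}s$ and $c_k=\theta^{M-k}$, we obtain, for all $s$ and $M$,
\begin{equation}\label{e:Gstar}
\E[G(I)^2]\le L\quad\text{and}\quad\E[G^*_M(s)]\le L,\qquad\text{where }G^*_M(s)=\sup_{I\in\cI_M(s)}|G(I)|.
\end{equation}

\subsection{The role of periodic points}

Near periodic points, the variance of $G(I)$ need not be close to one. The next lemma shows that the terms responsible for this are uniformly small.

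\begin{lemma}\label{l:split}
For each $\eta>0$ there is a Gaussian decomposition $S(I)=S'(I)+S''(I)$ with the following properties.
\begin{enumerate}[(a)]
\item For all $s$, $M$ and $I\in\cI_M(s)$, we have $\E[S'(I)^2]\le(1+\eta)V_M$. Also $\E\sup_{I\in\cI_M(s)}|S'(I)|\le L\sqrt{V_M}$.
\item Almost surely, the supremum of $|S''(I)|$ over all $I$ of level $M$ is $O(\sqrt{\log M})$ if $H<K$, and $O(\sqrt{M\log\log M})$ if $H=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $P\in\N$ and let $\cP=\bigcup_{q\le P}(b^q-1)^{-1}\Z$. The set $\cP/\Z$ is finite, and multiplication by $b$ permutes it. Call $J$ \emph{resonant} if $\operatorname{dist}(J,\cP)\le b^{3P}|J|$. For $I$ of level $M$, let $n_0$ be the first $n\le M$ for which $b^nI$ is resonant. Put
\[
S'(I)=\sum_{n<n_0}\theta^n\zeta(b^nI),\qquad S''(I)=\theta^{n_0}S(b^{n_0}I).
\]
If there is no such $n$, put $S'(I)=S(I)$ and $S''(I)=0$.

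(a) Let $J$ be non-resonant. It contains no integer, so $\E[\zeta(J)^2]=1$. For $1\le q\le P$, write $d(J,b^qJ)=|b^qy'-y-i|$ with $y,y'\in J$ and $i\in\Z$. Then
\[
d(J,b^qJ)\ge|(b^q-1)y-i|-b^q|J|\ge(b^{3P}-b^P)|J|\ge b^P|b^qJ|.
\]
By Lemma \ref{l:cov}, the covariance matrix of the variables $\zeta(b^nI)$ that occur in $S'(I)$ has unit diagonal, and its absolute off-diagonal row sums are at most $Lb^{-\mu P}$. Hence $\E[S'(I)^2]\le(1+Lb^{-\mu P})V_M$, and we choose $P$ large. The bound on the supremum follows from Lemma \ref{l:sup}, in which $l$ is allowed to vary.

(b) We have $|S''(I)|\le R_M$, where $R_N$ is the supremum of $|S(J)|$ over resonant $J$ of level at most $N$. A resonant interval of level $m$ has the form $J=x+b^{-m}[a,a+u]$ with $x\in\cP$ and $|a|\le b^{3P}+1$. Thus
\[
S(J)=\sum_{k=0}^m\theta^{m-k}\zeta\big(b^{m-k}x+b^{-k}[a,a+u]\big).
\]
Modulo one, $(b^{m-k}x)_{k\le m}$ is an initial segment of one of the finitely many backward orbits in $\cP/\Z$.

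If $\theta=1$, Lemma \ref{l:sup} therefore gives $\E[R_N]\le C\sqrt N$, with variances at most $LN$. Applying (G1) and the Borel--Cantelli lemma along $N=2^i$ gives $R_N=O(\sqrt{N\log\log N})$. If $\theta<1$, the supremum at each single level has bounded mean and the variances are bounded. The same argument then gives $R_N=O(\sqrt{\log N})$.
\end{proof}

In the critical case, correlations between different levels depend on the recurrence of the orbit of $s$. We say that $s$ is \emph{$(m,\Delta,Q)$-separated} if
\[
\tn{b^m(b^q-1)s}\ge b^{-\Delta}\qquad\text{for all integers }1\le q\le Q.
\]

\begin{lemma}\label{l:sep}
Let $H=K$ and $m,P\in\N$, and let $s$ be $(m,\Delta,Q)$-separated. Suppose that
\[
m+\Delta+4P\le M\le M'\le M+Q-P,
\]
and let $I\in\cI_M(s)$ and $I'\in\cI_{M'}(s)$. If $I=I'$ or $M'>M+P$, then
\[
\big|\E[G(I)G(I')]-\one_{\{I=I'\}}\big|\le L\Big(b^{-\mu P}+\frac{M-m}M\Big).
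\]
\end{lemma}

\begin{proof}
Expand $\E[S(I)S(I')]$ as a sum over the pairs $J_k=b^{M-k}I$ and $J'_{k'}=b^{M'-k'}I'$. By Lemma \ref{l:cov}, the pairs with $|k-k'|>P$ contribute at most $LMb^{-\mu P}$ in absolute value, and those with $k<M-m$ contribute at most $L(M-m)$.

For any other pair, put $n=M-k\le m$ and $n'=M'-k'\ge n-P$. Then $|n-n'|\le Q$. If $n\ne n'$, multiplying by $b^{m-n\wedge n'}$ and using separation gives
\[
\tn{b^ns-b^{n'}s}\ge b^{-\Delta-m+n-P}\ge b^{3P-k}.
\]
The two intervals contain $b^ns$ and $b^{n'}s$, respectively, and have length at most $b^{P-k}$. Hence $d(J_k,J'_{k'})\ge b^P(|J_k|\vee|J'_{k'}|)$, and these pairs contribute at most $LMb^{-\mu P}$.

If $n=n'$, then $M'-M=k'-k\le P$, so $I=I'$ and $k=k'$. Here $J_k$ contains no integer. Otherwise $\tn{b^n(b-1)s}\le b^{1-k}$, whereas separation gives the lower bound $b^{4P-k}$. So each of these $m+1$ diagonal terms equals one. Divide by $\sqrt{(M+1)(M'+1)}$.
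\end{proof}

Part (b) of the next lemma is a variant of the Morse--Hedlund theorem on repetitions in aperiodic sequences; compare \cite{BK}.

\begin{lemma}\label{l:arith}
\begin{enumerate}[(a)]
\item Almost every $s$ is $(m,\sqrt m,m^3)$-separated for all large $m$.
\item If $s$ is irrational and $\eps\in(0,1)$, then $s$ is $(m,3\eps m,\eps m)$-separated for infinitely many $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a given $m$, the exceptional subset of $[0,1]$ has measure at most $2m^3b^{-\sqrt m}$, which is summable.

(b) Suppose not. Then for all large $m$ there is a rational $x_m$ with denominator at most $b^{\eps m}$ such that $|b^ms-x_m|<b^{-3\eps m}$. For large $m$,
\[
|bx_m-x_{m+1}|\le(b+1)b^{-3\eps m}<b^{-\eps m}b^{-\eps(m+1)},
\]
which forces $x_{m+1}=bx_m$. So $b^{-m}x_m$ is eventually constant. It converges to $s$, and hence $s$ is rational.
\end{proof}

\subsection{An integral test}\label{s:test}

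Let $\cJ$ be a family of intervals that contain a common point and include all small lengths. We call $\cJ$ \emph{$\Lambda$-regular}, where $\Lambda\ge1$, if the following two conditions hold:
\begin{itemize}
\item $\E[G(I)^2]\to\Lambda$ as $|I|\to0$ in $\cJ$;
\item for each $\eta>0$ there is $P$ such that $|\E[G(I)G(I')]|\le\eta$ for all sufficiently short $I,I'\in\cJ$ whose levels differ by more than $P$.
\end{itemize}

\begin{lemma}\label{l:reg}
For almost every $s$, the family of all intervals containing $s$ is $1$-regular. If $H<K$, then for every $s$ the families $\{[s,s+h]\}_{h>0}$ and $\{[s-h,s]\}_{h>0}$ are $\Lambda(s)$-regular.
\end{lemma}

\begin{proof}
Let $H<K$. The second condition follows from \eqref{e:far}. For the first, fix $n,n'$ and let $I\ni s$ shrink. If $b^ns\not\equiv b^{n'}s\pmod1$, then $\E[\zeta(b^nI)\zeta(b^{n'}I)]\to0$ by Lemma \ref{l:cov}. For irrational $s$ the terms with $n=n'$ eventually equal one, so dominated convergence gives $\E[G(I)^2]\to1$.

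Now let $s$ be an endpoint of $I$, and suppose $b^ns\equiv b^{n'}s\pmod1$. Modulo one, $b^nI$ and $b^{n'}I$ are eventually nested subintervals of $[0,1]$ with a common endpoint and length ratio $b^{|n-n'|}$. The covariance is then $r(|n-n'|)$, where $r(0)=1$. For rational $s$, it follows that
\[
\E[S(I)^2]\longrightarrow\sum_{n\ge0}\theta^{2n}+2\sum_{n\ge m_0}\sum_{i\ge1}\theta^{2n+ip}r(ip)=\frac{\Lambda(s)}{1-\theta^2}.
\]

Let $H=K$, and let $s$ be as in Lemma \ref{l:arith}(a). For levels $M\le M'\le M^2$ with $M$ large, apply Lemma \ref{l:sep} with $m=M-\lceil2\sqrt M\rceil$ and an arbitrarily large fixed $P$. For $M'>M^2$, use \eqref{e:far}.
\end{proof}

\begin{theorem}\label{t:test}
If $\cJ$ is $\Lambda$-regular and $\psi:(0,1)\to(0,\infty)$ is nondecreasing, then
\[
\limsup_{I\in\cJ,\ |I|\to0}\frac{|Y(I)|}{\psi(|I|)}=\sqrt\Lambda\,\Gamma(\psi)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
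Put $y=\psi/\sigma$ and $y_M=\inf\{y(h):b^{-M-1}<h\le b^{-M}\}$ for $M\ge1$. We first show that
\begin{equation}\label{e:series}
\Gamma(\psi)=\inf\Big\{\gamma>0:\sum_{M\ge1}e^{-\gamma^2y_M^2/2}<\infty\Big\}.
\end{equation}
The integral defining $\Gamma$ is at most $\log b$ times this series. Conversely, let $\rho\in(1,b)$ and choose $h_M\in(b^{-M-1},b^{-M}]$ with $y(h_M)\le\rho y_M$. Since $\psi$ is nondecreasing and $\sigma(h)/h^H$ is nonincreasing, we have $y\le\rho^2y_M$ on $[h_M/\rho,h_M]$. Each point lies in at most two of these intervals. So convergence of the integral at $\gamma$ implies convergence of the series at $\rho^2\gamma$. This proves \eqref{e:series}.

\emph{Upper bound.} Let $\gamma>\Gamma(\psi)$ and $\eta>0$. Then $y_M\to\infty$. By \eqref{e:Gstar} and (G1), for large $M$,
\[
\bP\Big(|G(I)|>L+\gamma\sqrt{\Lambda+\eta}\,y_M\text{ for some }I\in\cJ\text{ of level }M\Big)\le e^{-\gamma^2y_M^2/2}.
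\]
The Borel--Cantelli lemma and Lemma \ref{l:approx} bound the upper limit by $\gamma\sqrt{\Lambda+\eta}$.

\emph{Lower bound.} Let $0<\gamma<\Gamma(\psi)$ and $\eta\in(0,1/4)$. Take $P$ from the definition of regularity and fix a large $M_0$. Put $n(x)=\#\{M\ge M_0:y_M\le x\}$, which may be infinite. There are arbitrarily large $x$ with $n(x)\ge e^{\gamma^2x^2/2}$. Otherwise the series in \eqref{e:series} would converge at every $\gamma'>\gamma$.

For such an $x$, select $\lceil e^{\gamma^2x^2/2}/(P+1)\rceil$ of the counted levels, with mutual distances greater than $P$. At each of them choose $I\in\cJ$ with $y(|I|)\le x+1$. By Lemma \ref{l:max}, with probability tending to one as $x\to\infty$, one of these intervals satisfies
\[
G(I)\ge(1-4\eta)\gamma\sqrt\Lambda\,(x+1)\ge(1-4\eta)\gamma\sqrt\Lambda\,\big(y(|I|)\vee1\big).
\]
Hence, almost surely, the inequality between the outer terms holds for some $I\in\cJ$ of level at least $M_0$. Since $M_0$ is arbitrary, Lemma \ref{l:approx} completes the proof.
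\end{proof}

\subsection{The two-sided series}

Now let $H>K$, so that $\alpha=b^{-K}$. Fix $\beta\in(K,H)$ and put $\varrho=(\alpha b^\beta)^{-1}<1$. The $\beta$-H\"older constant $\|B\|_\beta$ of $B$ on $\R$ is almost surely finite. For $R\in\N_0$,
\[
\sum_{n<-R}\alpha^n|B(b^nI)|\le C\|B\|_\beta\,\varrho^R|I|^\beta.
\]
Since $B(0)=0$, the series $X$ converges locally uniformly, and $X(t/b)=\alpha X(t)$. The sum of its terms with $n\ge-R$ is $\alpha^{-R}Y(b^{-R}t)$, which has period $b^R$. Therefore, for all $j\in\Z$,
\begin{equation}\label{e:XY}
|\alpha^{-R}Y(b^{-R}I)-X(I)|+|X(I+jb^R)-X(I)|\le C\|B\|_\beta\,\varrho^R|I|^\beta.
\end{equation}
By scaling, it suffices to take intervals of level $0$ in the definition of $Z$. So \eqref{e:XY} with $R=0$ gives $Z\le C\|B\|_\beta$. We write $\omega(h)=\sup_{|I|\le h}|X(I)|\le Zh^K$.

\begin{lemma}\label{l:rec}
Fix a path with $\|B\|_\beta<\infty$, and suppose that $|X(I_0)|>x$ for an interval $I_0$ of length $w$. Then there are $R,n_0\in\N$ and a nonempty open set $O=O+b^R\subset\R$ such that
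\[
|Y([s,s+wb^{-n}])|>\alpha^nx\qquad\text{whenever }n\ge n_0\text{ and }b^ns\in O.
\]
\end{lemma}

\begin{proof}
By continuity, there is $\eps>0$ such that $|X([t,t+w])|>x+2\eps$ for all $t$ in some nonempty open set $O_0$. Choose $R$ so that the right side of \eqref{e:XY} is less than $\eps$ when $|I|=w$. Take $O=O_0+b^R\Z$ and $n_0=R$, and apply \eqref{e:XY} twice.
\end{proof}

Let $E$ be the closure, in the norm $\|\cdot\|_\beta$, of the smooth $1$-periodic functions that vanish at $0$. This is a separable Banach space. It contains $B$ almost surely, because $B$ is H\"older continuous of every order below $H$.

\begin{lemma}\label{l:law}
\begin{enumerate}[(a)]
\item If $\mathcal N$ is a continuous seminorm on $E$ with $\mathcal N(B)>0$ a.s., then the law of $\mathcal N(B)$ is absolutely continuous with support $[0,\infty)$.
\item Almost surely $X(1)\ne0$. Hence (a) applies to $Z$ and to $\omega(h)$ for each $h>0$.
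\end{enumerate}
\end{lemma}

\begin{proof}
(a) The support of a centered Gaussian measure on $E$ is a closed linear subspace \cite[Theorem 3.6.1]{Bog}. On the support of the law of $B$, the seminorm $\mathcal N$ is not identically zero, so it takes every value in $[0,\infty)$. This identifies the support of $\mathcal N(B)$. By the log-concavity of Gaussian measures \cite{Borell}, the function $x\mapsto\log\bP(\mathcal N(B)\le x)$ is concave on $(0,\infty)$. It is finite there, hence locally Lipschitz, and there is no atom at $0$.

(b) The variable $X(1)=\sum_{n\ge1}\alpha^{-n}B(b^{-n})$ equals $\alpha^{-1}W(1/b)$ plus an $L^2$-convergent linear combination of values $W(t)$ with $|t-1/b|\ge b^{-2}$. The conditional variance of $W(1/b)$ given these values is positive \cite[Lemma 7.1]{Pitt}. So $X(1)$ is a nondegenerate Gaussian variable. Finally, $Z\ge|X(1)|$, and $\omega(h)\ge\alpha^n|X(1)|$ when $b^{-n}\le h$.
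\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{\texorpdfstring{$\Theta$}{Theta}-variation}

For a continuous function $f$ on $\R$ and a gauge $\Theta$, define
\[
D_\delta(s)=\sup_{I\ni s,\ |I|<\delta}\frac{\Theta(|f(I)|)\wedge1}{|I|},\qquad D(s)=\lim_{\delta\downarrow0}D_\delta(s).
\]
The supremum may be restricted to intervals with rational endpoints. So for $f=Y$ these functions are jointly measurable.

\begin{lemma}\label{l:det}
Let $J\subset[0,1]$ be an interval.
\begin{enumerate}[(a)]
\item If $D\ge c$ almost everywhere on $J$, then $\bar v_\Theta(f;J)\ge c|J|$.
\item If $\pi$ is a partition of $J$ with $|\pi|<\delta$ and $\Theta(|f(I)|)\le1$ for all $I\in\pi$, then $\sum_{I\in\pi}\Theta(|f(I)|)\le\int_JD_\delta(s)\,ds$.
\item With $\pi$ running over partitions of $[0,1]$,
\[
\bar v_\Theta(f;[0,1])\le v_\Theta(f)\le\sup_{|\pi|<\delta}\sum_{I\in\pi}\Theta(|f(I)|)+\delta^{-1}\Theta\Big(2\max_{[0,1]}|f|\Big).
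\]
In particular, $v_\Theta(f)$ is finite if and only if $\bar v_\Theta(f;[0,1])$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c'<c$. The intervals $I\subset J$ with $|I|<\delta$ and $\Theta(|f(I)|)>c'|I|$ form a Vitali cover of almost all of $J$. Choose finitely many disjoint ones whose total length is arbitrarily close to $|J|$, and complete them to a partition of mesh less than $\delta$.

(b) Each term is at most $\int_ID_\delta(s)\,ds$.

(c) A partition has at most $1/\delta$ intervals of length at least $\delta$. The remaining intervals belong to a partition of mesh less than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}(i)]
Let $f=Y$, $\psi=\Theta^{-1}$ and $c=\Gamma(\psi)^{1/H}$. For $\lambda>0$, we have $\sigma(\lambda h)\sim\lambda^H\sigma(h)$, and hence $\Gamma(\psi(\lambda\,\cdot))=\lambda^{-H}\Gamma(\psi)$. Moreover, $\Theta(|Y(I)|)\le\lambda|I|$ if and only if $|Y(I)|\le\psi(\lambda|I|)$.

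Apply Lemma \ref{l:reg} and Theorem \ref{t:test} to $\psi(\lambda\,\cdot)$. For almost every $s$, this gives $D(s)\le\lambda$ a.s.\ if $\lambda>c$, and $D(s)\ge\lambda$ a.s.\ if $\lambda<c$. By Fubini's theorem, almost surely $D=c$ almost everywhere. Lemma \ref{l:det}(a) gives $\bar v_\Theta(Y;J)\ge c|J|$ for all $J$. This settles the case $c=\infty$.

Let $c<\infty$. We claim that
\begin{equation}\label{e:dom}
\sup_s\E[D_1(s)]<\infty.
\end{equation}
Suppose $D_1(s)>b^{j+1}$ with $j\in\N$. Then some $I\ni s$ satisfies $\Theta(|Y(I)|)\wedge1>b^{j+1}|I|$. Its level is $M=i+j$ with $i\ge1$. With $y_i$ as in \eqref{e:series},
\[
|Y(I)|>\psi(b^{-i})\ge y_i\,b^{-iH}\sqrt{V_i}/L.
\]
On the other hand, Lemma \ref{l:approx} gives $|Y(I)|\le Lb^{-MH}\sqrt{V_M}\,(G_M^*(s)+W^*)$, and $V_M\le(j+1)V_i$. So $G_M^*(s)+W^*\ge y_ib^{jH}/(L\sqrt{j+1})$. By \eqref{e:Gstar} and (G1),
\[
\bP(D_1(s)>b^{j+1})\le L\sum_{i\ge1}\exp\Big(-\frac{y_i^2b^{2jH}}{L(j+1)}\Big).
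\]
Fix $\gamma>\Gamma(\psi)$. Then $\sum_ie^{-\gamma^2y_i^2/2}<\infty$ and $y_*=\inf_iy_i>0$. For large $j$ we have $b^{2jH}/(L(j+1))\ge b^{jH}+\gamma^2/2$, so the last bound is at most $C\exp(-y_*^2b^{jH})$. This proves \eqref{e:dom}.

It follows that $D_1$ is almost surely integrable on $[0,1]$. By the uniform continuity of $Y$, Lemma \ref{l:det}(b) applies for small $\delta$. Dominated convergence gives $\bar v_\Theta(Y;J)\le\int_JD=c|J|$. By Lemma \ref{l:det}(c), $c\le v_\Theta(Y)<\infty$ almost surely.

It remains to find the essential infimum. Given $\eps>0$, use \eqref{e:dom} to choose $\delta$ with $\E\int_0^1D_\delta<c+\eps$. Then choose $\eta>0$ with $\Theta(2\eta)\le1\wedge\eps\delta$. The event $A=\{\max|Y|\le\eta\}$ has positive probability, since $0$ belongs to the support of the law of $Y$. The event $\{D_\delta(s)\le\lambda\}$ says that $|Y(I)|\le\psi(\lambda|I|)$ for all $I\ni s$ with rational endpoints and $|I|<\delta\wedge\lambda^{-1}$. Hence (G4) gives
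\[
\bP(D_\delta(s)>\lambda\mid A)\le\bP(D_\delta(s)>\lambda).
\]
Integrating over $\lambda$ and $s$, we get $\E[\int_0^1D_\delta\mid A]<c+\eps$. So, with positive probability, $A$ occurs and $\int_0^1D_\delta<c+\eps$. On that event, Lemma \ref{l:det}(b) and (c) give $v_\Theta(Y)\le c+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}(ii)]
The function $\Theta^*$ is nondecreasing. If $\Theta(x)=O(x^{1/K})$, then $\Theta^*(x)\le Cx^{1/K}$, and $c_\Theta\le CZ^{1/K}<\infty$. Otherwise $\Theta^*=\infty$ on $(0,\infty)$, and $c_\Theta=\infty$ because $Z>0$. By Lemma \ref{l:det}(c), it only remains to prove the formula for $\bar v_\Theta$.

There are at most countably many discontinuities of $\Theta^*$. By Lemma \ref{l:law}, almost surely $\Theta^*$ is continuous at $\omega(h)$ for every rational $h>0$. Fix such a path. For rational $h$, we then have $\Theta^*(\omega(h))=\sup_{|I|\le h}\Theta^*(|X(I)|)$. Consequently,
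\begin{equation}\label{e:comega}
c_\Theta=\sup_{h\in\mathbb Q,\ h>0}\frac{\Theta^*(\omega(h))}h.
\end{equation}

For the upper bound, choose rationals $1/b=h_0<\dots<h_q=1$ with $h_i\le(1+\eps)h_{i-1}$. If $b^n|I|\in(h_{i-1},h_i]$, then \eqref{e:XY} gives $|Y(I)|\le\alpha^n(\omega(h_i)+o(1))$, uniformly as $n\to\infty$. Therefore
\[
\lim_{\delta\downarrow0}\sup_{|I|<\delta}\frac{\Theta(|Y(I)|)}{|I|}\le\max_i\frac{\Theta^*(\omega(h_i))}{h_{i-1}}\le(1+\eps)c_\Theta.
\]
Summing over a partition gives $\bar v_\Theta(Y;J)\le c_\Theta|J|$.

For the lower bound, let $h>0$ be rational and $0<x<\omega(h)$. Lemma \ref{l:rec} applies with some $w\le h$. Choose $R\le n_1<n_2<\cdots$ with $b^{n_j}\Theta(\alpha^{n_j}x)\to\Theta^*(x)$. By Weyl's theorem, $(a_js)_j$ is equidistributed modulo one for almost every $s$ whenever the $a_j$ are distinct integers \cite[Chapter 1, Theorem 4.1]{KN}. Take $a_j=b^{n_j-R}$. For almost every $s$, we get $b^{n_j}s\in O$ infinitely often, and so $D(s)\ge\Theta^*(x)/h$. Let $x\uparrow\omega(h)$ along a sequence and use \eqref{e:comega}. This gives $D\ge c_\Theta$ almost everywhere, and Lemma \ref{l:det}(a) finishes the proof.
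\end{proof}

\begin{proof}[Proof of Corollary \ref{c:phi}]
In (i) and (ii), inversion of $\Phi$ gives $\Phi^{-1}(h)^2\sim2a\,\sigma(h)^2\log\log(1/h)$, with $a=1-\theta^2$ and $a=\log b$, respectively. Hence $\Gamma(\Phi^{-1})=a^{-1/2}$. In (iii), $\Phi^*(x)=x^{1/K}$.

In (i) and (ii), Theorem \ref{t:unif}, proved independently below, almost surely provides an interval $I\subset[0,1]$ with $\Phi(|Y(I)|)>c_\Phi|I|$. Combining $I$ with nearly optimal partitions of the rest of $[0,1]$ gives $v_\Phi(Y)\ge\Phi(|Y(I)|)+c_\Phi(1-|I|)>c_\Phi$. The constant is optimal by Theorem \ref{t:var}(i).
\end{proof}

\subsection{Moduli of continuity}

For $H\le K$, Lemma \ref{l:approx} allows us to replace $Y(I)/\sigma(|I|)$ by $G(I)$. If $I$ has level $M$, then $\log(1/|I|)\sim M\log b$. We will also use that a sequence of events whose probabilities tend to one almost surely occurs infinitely often.

\begin{proof}[Proof of Theorem \ref{t:local}]
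(i) For $H<K$, apply Lemma \ref{l:reg} and Theorem \ref{t:test} with $\psi(h)=\sigma(h)\sqrt{2\log\log(1/h)}$ near $0$. For this function, $\Gamma(\psi)=1$.

Let $H=K$ and let $s$ be irrational. By Lemma \ref{l:split}(a) and (G1),
\[
\bP\Big(\sup_{I\in\cI_M(s)}|S'(I)|>\sqrt{V_M}\,\big(L+(1+\eta)\sqrt{2\log M}\big)\Big)\le M^{-1-\eta}.
\]
By Lemma \ref{l:split}(b), $S''(I)=o(\sqrt{V_M\log M})$. The Borel--Cantelli lemma gives the upper bound.

For the lower bound, fix $P$ and $\eps$, and let $m$ be one of the large integers from Lemma \ref{l:arith}(b). Consider $I_M=[s,s+b^{-M}]$ for the multiples $M$ of $P+1$ in $[(1+4\eps)m,(1+\frac92\eps)m]$. The number of these is of order $m$. By Lemma \ref{l:sep}, the covariance matrix of the $G(I_M)$ differs entrywise from the identity by at most $\eta=L(b^{-\mu P}+\eps)$. For small $\eta$, Lemma \ref{l:max} gives $\max_MG(I_M)\ge(1-4\eta)\sqrt{2\log m}$ with probability tending to one along these $m$. Since $\log M\sim\log m$ and $\eta$ can be made arbitrarily small, the lower bound follows.

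(ii) We treat the intervals $I=[s,s+h]$; the intervals $[s-h,s]$ are handled in the same way. We have $S(I)=\sum_{n<m_0}\zeta(b^nI)+S(b^{m_0}I)$. By Lemma \ref{l:sup}, (G1) and the Borel--Cantelli lemma, the first sum is almost surely $O(\sqrt{\log M})$. Since $\Lambda(s)$ does not depend on $m_0$ when $\theta=1$, we may assume $m_0=0$.

Let $I$ have level $M$, and put $J_k=b^{M-k}I$. If $p$ divides $k-k'$, then $J_k$ and $J_{k'}$ have the same left endpoint modulo one. In that case $\E[\zeta(J_k)\zeta(J_{k'})]=r(|k-k'|)$ once $k\wedge k'$ exceeds a constant depending on $s$. Otherwise, their left endpoints are distinct points of a fixed finite orbit, and Lemma \ref{l:cov} bounds the covariance by $Cb^{-\mu(k\vee k')}$. Since $r(k)\le Lb^{-\mu k}$, summation yields
\begin{equation}\label{e:ratvar}
\E[S(I)^2]=\Lambda(s)M+O(1).
\end{equation}

Let $F_N$ be the supremum of $|S([s,s+h])|$ over levels at most $N$. Modulo one, $(b^{M-k}s)_{k\le M}$ is an initial segment of one of $p$ periodic sequences. So Lemma \ref{l:sup} gives $\E[F_N]\le C\sqrt N$. For $N_i=\lfloor(1+\eta)^i\rfloor$ and large $i$, (G1) and \eqref{e:ratvar} give
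\[
\bP\Big(F_{N_i}>(1+\eta)\sqrt{2\Lambda(s)N_i\log\log N_i}\Big)\le i^{-1-\eta}.
\]
As $F_N$ is nondecreasing and $\eta$ is arbitrary, the upper bound follows.

For the lower bound, fix a large integer $Q$ and let $I_i=[s,s+b^{-Q^i}]$ for $n\le i\le2n$. By \eqref{e:ratvar} and \eqref{e:far}, the variances of the $G(I_i)$ tend to $\Lambda(s)$, and their covariances are at most $\eta=LQ^{-1/2}$ in absolute value. Lemma \ref{l:max} gives $\max_iG(I_i)\ge(1-3\eta)\sqrt{2\Lambda(s)\log n}$ with probability tending to one. Since $\log\log Q^i\sim\log n$, we conclude by letting $Q\to\infty$.

(iii) By \eqref{e:XY} with $R=0$,
\begin{equation}\label{e:holder}
|Y(I)|\le Z|I|^K+C\|B\|_\beta|I|^\beta,
\end{equation}
so $Z_s\le Z$ for all $s$. Suppose that $(b^ns)_n$ is dense modulo one. In Lemma \ref{l:rec}, we then have $b^ns\in O$ for infinitely many $n$, so $Z_s\ge x/w^K$. Taking the supremum over $I_0$ and $x$ gives $Z_s=Z$.

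The uniform lower bound follows the classical oscillation argument for Weierstrass-type functions \cite{KMY,BH}. Apply Lemma \ref{l:rec} with $I_0=[0,1]$ and $x=|X(1)|/2>0$. Every interval of length $b^R$ meets $O$. So, for $s\in[0,1)$ and large $n$, the interval $[s,s+(b^R+1)b^{-n}]$ contains a subinterval over which $Y$ changes by more than $\alpha^nx$. One endpoint $t$ of that subinterval satisfies $|Y(t)-Y(s)|>\alpha^nx/2$. Hence
\[
Z_s\ge\frac x{2(b^R+1)^K},
\]
and this bound does not depend on $s$. For $s=1$, use intervals to the left of $s$. Finally, $Z_s$ is a seminorm of $B$ bounded by $C\|B\|_\beta$, so Lemma \ref{l:law} gives the statements about the laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
For $H>K$, combine \eqref{e:holder} with Theorem \ref{t:local}(iii). From now on, let $H\le K$.

\emph{Upper bound.} Every $I\subset[0,1]$ of level $M$ contains one of the $b^{M+1}+1$ points of $b^{-M-1}\Z\cap[0,1]$. By Lemma \ref{l:split}(a) and (G1), the probability that one of these intervals satisfies
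\[
|S'(I)|>\sqrt{V_M}\,\big(L+(1+\eta)\sqrt{2M\log b}\big)
\]
is at most $(b^{M+1}+1)b^{-(1+\eta)M}$. This is summable, and $S''(I)=o(\sqrt{MV_M})$ by Lemma \ref{l:split}(b).

\emph{Lower bound.} Fix $P\in\N$ and an irrational $x\in(0,1)$. Choose $k$ so large that $J=[x,x+b^{-k}]\subset(0,1)$ and
\[
b^{3P-k}\le\min_{1\le q\le P}\tn{(b^q-1)x}.
\]
For $m\in\N$ and $0\le j<b^m$, put
\[
I_j=b^{-m}(j+J)\subset[0,1],\qquad T_j=\sum_{n=0}^m\theta^n\zeta(b^nI_j).
\]
The level of $I_j$ is $m+k$. The difference $S(I_j)-T_j=\sum_{i=1}^k\theta^{m+i}\zeta(b^iJ)$ is bounded by a random constant that does not depend on $m$ or $j$. So it suffices to show that, for any $\eta>0$ and a suitable $P$,
\begin{equation}\label{e:goal}
\bP\Big(\max_jT_j\ge(1-\eta)\sqrt{2V_m\,m\log b}\Big)\longrightarrow1\qquad\text{as }m\to\infty.
\end{equation}

For $n\le m$, the interval $b^nI_j$ contains no integer. Let $n\le n'\le(n+P)\wedge m$. If $n=n'$ and $j\equiv j'\pmod{b^{m-n}}$, then $b^nI_j$ and $b^{n'}I_{j'}$ coincide modulo one. In all other cases, their left endpoints are at least $b^{3P-k+n-m}$ apart modulo one. For $n=n'$ this is clear. For $n<n'$, the difference of the endpoints, multiplied by $b^{m-n}$, equals $(b^{n'-n}-1)x$ modulo one. Both intervals have length at most $b^{P-k+n-m}$, so their distance is at least $b^P$ times the larger length. Lemma \ref{l:cov} now gives
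\begin{equation}\label{e:tree}
\Big|\E[T_jT_{j'}]-\sum_{n=0}^m\theta^{2n}\one_{\{j\equiv j'\ (\mathrm{mod}\ b^{m-n})\}}\Big|\le\eps_m:=Lb^{-\mu P}V_m.
\end{equation}

If $H<K$, keep only the indices $j<b^{m-P}$. For distinct such indices, the sum in \eqref{e:tree} is at most $\theta^{2P}V_m$. So \eqref{e:goal} follows from Lemma \ref{l:max} when $P$ is large.

If $H=K$, the sum in \eqref{e:tree} is the covariance of $\Xi_j=\sum_{i=0}^mg_{i,\,j\bmod b^i}$, where the $g_{i,l}$ are independent standard normal variables. This is a branching random walk on the $b$-ary tree. By the Hammersley--Kingman--Biggins theorem \cite{Biggins}, $m^{-1}\max_j\Xi_j\to\sqrt{2\log b}$ in probability. By (G1), the expectations converge as well.

Let $g'_j$ be further independent standard normal variables. By \eqref{e:tree}, the increments of $T_j+\sqrt{2\eps_m}\,g'_j$ dominate those of $\Xi_j$ in $L^2$. Hence (G3) gives
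\[
\E\max_jT_j\ge\E\max_j\Xi_j-\sqrt{2\eps_m}\sqrt{2m\log b}\ge\big(1-Lb^{-\mu P/2}-o(1)\big)\,m\sqrt{2\log b}.
\]
Since $\E[T_j^2]\le Lm$, (G1) yields \eqref{e:goal} when $P$ is large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{BL} M.~V. Berry and Z.~V. Lewis. On the Weierstrass--Mandelbrot fractal function. \emph{Proc. Roy. Soc. London Ser. A}, 370:459--484, 1980.
\bibitem{Biggins} J.~D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.}, 8:446--459, 1976.
\bibitem{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Borell} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.
\bibitem{BH} T. Bousch and Y. Heurteaux. Caloric measure on domains bounded by Weierstrass-type graphs. \emph{Ann. Acad. Sci. Fenn. Math.}, 25:501--522, 2000.
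\bibitem{BK} Y. Bugeaud and D.~H. Kim. A new complexity function, repetitions in Sturmian words, and irrationality exponents of Sturmian numbers. \emph{Trans. Amer. Math. Soc.}, 371:3281--3308, 2019.
\bibitem{DN} R.~M. Dudley and R. Norvai\v sa. \emph{Concrete Functional Calculus}. Springer, 2011.
\bibitem{KMY} J.~L. Kaplan, J. Mallet-Paret, and J.~A. Yorke. The Lyapunov dimension of a nowhere differentiable attracting torus. \emph{Ergodic Theory Dynam. Systems}, 4:261--281, 1984.
\bibitem{KK} T. Kawada and N. K\^ono. On the variation of Gaussian processes. In \emph{Lecture Notes in Math.} 330, pages 176--192. Springer, 1973.
\bibitem{KN} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
\bibitem{Ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{MR} M.~B. Marcus and J. Rosen. \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge University Press, 2006.
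\bibitem{Pitt} L.~D. Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.}, 27:309--330, 1978.
\bibitem{Royen} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.
\bibitem{SZ1} A. Schied and Z. Zhang. Weierstrass bridges. \emph{Trans. Amer. Math. Soc.}, 377, 2024. arXiv:2304.04944.
\bibitem{SZ2} A. Schied and Z. Zhang. Sample path properties of the fractional Wiener--Weierstrass bridge. arXiv:2411.05204, 2024. Statements and numbering refer to the arXiv version.
\bibitem{SZ3} A. Schied and Z. Zhang. Variation and Hausdorff dimension of fractional Wiener--Weierstrass bridges. arXiv:2606.11994, 2026.
\bibitem{Taylor} S.~J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.}, 39:219--241, 1972.
\end{thebibliography}

\end{document}
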